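\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\mL}{{\mathbf L}}
\newcommand{\mR}{{\mathbf R}}
\newcommand{\Db}{{\mathbf D^{\mathrm{b}}}}
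\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{{\mathrm i}}

\begin{document}

\title{On residual categories for symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We encode a Lefschetz decomposition and its residual category in a rotation equivariant categorical Stokes structure, and we show that such structures can be tensored. This computes a residual category for every symmetric power of an arbitrary polarized variety: it is a completely orthogonal sum indexed by the elements of short orbits of a cyclic group. In particular, the property predicted by the Kuznetsov--Smirnov refinement of Dubrovin's conjecture passes from a variety to all its symmetric powers, and it holds for the Hilbert schemes of points on $\bP^2$ and $\bP^1\times\bP^1$. The same method shows that every semiorthogonal decomposition becomes completely orthogonal in a residual category of a cyclic tensor power.
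\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and let $\cO(1)$ be a line bundle, not necessarily ample, such that $\omega_X^{-1}\cong\cO(m)$ for some $m\ge 2$. The following notions are due to Kuznetsov and Smirnov \cite[Section~2]{KS}.

\begin{definition}\label{def:residual}
An admissible subcategory $\fa\subset\Db(X)$ is \textsf{primitive} if the sequence $\fa,\fa(1),\dots,\fa(m-1)$ is semiorthogonal. Its \textsf{residual category} $\cR$ is defined by the semiorthogonal decomposition
\begin{equation}\label{eq:residual}
\Db(X)=\langle \cR,\fa,\fa(1),\dots,\fa(m-1)\rangle .
\end{equation}
When $\cR=0$, this is a \textsf{rectangular Lefschetz decomposition}.
\end{definition}

For brevity, we call $X$ \textsf{residually orthogonal} if $\fa$ can be chosen so that it is generated by an exceptional collection and $\cR$ is generated by a completely orthogonal exceptional collection. In these terms, the refinement of Dubrovin's conjecture \cite{Du} proposed in \cite[Conjecture~1.12]{KS} reads as follows.

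\begin{conj}\label{conj:KS}
A Fano variety of Picard rank one and index $m$ with generically semisimple small quantum cohomology is residually orthogonal.
\end{conj}

\begin{example}\label{ex:orthogonal}
Projective spaces have rectangular Lefschetz decompositions, and so do the Grassmannians $\G(r,n)$ with $\gcd(r,n)=1$, see \cite{Fo}. Further residually orthogonal varieties are quadrics, the Grassmannians $\G(2,n)$ and $\G(3,n)$, and the Cayley plane, see \cite{CMKMPS,KS,BKS}.
\end{example}

\begin{example}\label{ex:other}
Without semisimplicity, other residual categories occur. For the symplectic Grassmannian $\IG(2,2n)$ one gets the derived category of the quiver $A_{n-1}$, see \cite{CMKMPS}. For a cubic fourfold and $\fa=\langle\cO\rangle$ one gets its K3 category.
\end{example}

Conjecture~\ref{conj:KS} comes from mirror symmetry. The group $\bZ/m$ should act on a Landau--Ginzburg model of $X$ and rotate its critical values. Free orbits of critical points should account for the twists of $\fa$. The remaining critical points all lie over $0$, so they should contribute mutually orthogonal summands of $\cR$. In the works quoted above, orthogonality is checked by computations with vector bundles on the variety at hand, and \cite[Remark~1.14]{KS} asks how it is related to the Stokes phenomenon.

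In this paper we carry out the mirror argument inside the derived category, in a situation where it needs no information about $X$ beyond \eqref{eq:residual}. Consider the \textsf{symmetric power}
\[
\Sym^kX=[X^k/\fS_k]
\]
with the line bundle $\cO(1)^{\boxtimes k}$, which we again denote by $\cO(1)$. We apply Definition~\ref{def:residual} to this stack with the same $m$. Its anticanonical bundle is $\cO(m)$ when $\dim X$ is even, and the twist of $\cO(m)$ by the sign character when $\dim X$ is odd.

Fix a decomposition \eqref{eq:residual} and a semiorthogonal decomposition $\fa=\langle\fa_1,\dots,\fa_N\rangle$; the choice $N=1$ is allowed. A \textsf{type} is a function
\[
\nu\colon\{1,\dots,N\}\times\bZ/m\longrightarrow\bZ_{\ge0}
\qquad\text{with}\qquad |\nu|:=\sum_{a,j}\nu(a,j)\le k .
\]
The group $\bZ/m$ acts on types by translating the second argument. A type is \textsf{short} if its stabilizer is nontrivial. Writing $\Sym^j\cA=(\cA^{\otimes j})^{\fS_j}$ for the symmetric power of a category \cite{GK}, we set
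\begin{equation}\label{eq:Snu}
\cS_\nu=\Sym^{k-|\nu|}\cR\ \otimes\ \bigotimes_{a,j}\Sym^{\nu(a,j)}\fa_a .
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:sym}
For every $k\ge1$ there is a primitive subcategory $\fb\subset\Db(\Sym^kX)$ whose residual category is the completely orthogonal sum
\[
\bigoplus_{\nu\ \mathrm{short}}\cS_\nu .
\]
The category $\fb$ has a semiorthogonal decomposition with one component $\cS_\nu$ for each free orbit of types.
\end{thm}

The categories $\cR$ and $\fa_a$ are arbitrary here, and so are the functors that glue them. The theorem has the following consequences.

\begin{cor}\label{cor:sym}
\textup{(i)} If $X$ is residually orthogonal, then so is $\Sym^kX$ for every $k$.

\textup{(ii)} If $X$ has a rectangular Lefschetz decomposition and $\gcd(k,m)=1$, then $\Sym^kX$ has one too.
\end{cor}

\begin{cor}\label{cor:hilb}
The Hilbert schemes $\Hilb^k(\bP^2)$, with $m=3$, and $\Hilb^k(\bP^1\times\bP^1)$, with $m=2$, are residually orthogonal. They have full rectangular Lefschetz exceptional collections when $m\nmid k$. For $\Hilb^{3j}(\bP^2)$ the residual category can be generated by $p(j)$ completely orthogonal exceptional objects, where $p(j)$ is the number of partitions of $j$.
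\end{cor}

Our second result shows that \emph{any} semiorthogonal decomposition gives rise to a completely orthogonal decomposition of a residual category. Let $\cT$ be a smooth and proper category with Serre functor $\bS$. The autoequivalence
\begin{equation}\label{eq:rho}
\rho(F_0\boxtimes\dots\boxtimes F_{m-1})=\bS^{-1}F_{m-1}\boxtimes F_0\boxtimes\dots\boxtimes F_{m-2}
\end{equation}
of $\cT^{\otimes m}$ is an $m$-th root of the inverse Serre functor, so it can replace the twist by $\cO(1)$ in Definition~\ref{def:residual}. We call a word of length $m$ \textsf{periodic} if a nontrivial cyclic rotation preserves it.

\begin{thm}\label{thm:necklace}
Let $\cT=\langle\cA_1,\dots,\cA_N\rangle$ and $m\ge2$. Then $(\cT^{\otimes m},\rho)$ has a primitive subcategory whose residual category is the completely orthogonal sum of the categories $\cA_{w_0}\otimes\dots\otimes\cA_{w_{m-1}}$ over all periodic words $w\in\{1,\dots,N\}^m$. In particular, if $m$ is prime, the residual category is
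\[
\cA_1^{\otimes m}\oplus\dots\oplus\cA_N^{\otimes m}.
\]
\end{thm}

Thus additivity of the Frobenius map lifts to categories, with the passage to a residual category in the role of reduction modulo $m$.

Both theorems are proved by placing the components of a decomposition at points of the complex plane and mutating them as a direction in the plane rotates. We call the result a \emph{Stokes structure}. A rotation equivariant Stokes structure yields a decomposition \eqref{eq:residual}, in which $\cR$ is the sum of the components placed at $0$, and every decomposition \eqref{eq:residual} arises in this way (Theorem~\ref{thm:dictionary}). In a tensor product the positions add, and components which land at the same point are automatically orthogonal (Proposition~\ref{prop:tensor}).

The idea of marking exceptional objects by complex numbers is not new. It goes back to Dubrovin \cite{Du} and was developed by Galkin, Golyshev and Iritani \cite{GGI}, who also used exterior powers of marked bases for Grassmannians, and by Sanda and Shamoto \cite{SS}. Proposition~\ref{prop:tensor} is modelled on the Thom--Sebastiani theorem, and the orthogonality in it is a categorical counterpart of the vanishing of Stokes coefficients at coalescing eigenvalues \cite{CDG}. Semiorthogonal decompositions of symmetric powers into the categories \eqref{eq:Snu}, without a Lefschetz structure, are due to Koseki \cite{Ko}. The closest earlier results on Lefschetz structures concern $X=\bP^n$. Rennemo \cite{Re} treated $k=2$, and Mironov \cite{Mi} treated $n=1$, as well as $k=3$ when $3\nmid n+1$ or $n=2$.

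We stress that Conjecture~\ref{conj:KS} itself is not proved here: our results take a decomposition of $\Db(X)$ as their input. We also do not prove that the residual categories above are the smallest possible ones; see, however, Remark~\ref{rmk:gottsche}.

In Section~\ref{sec:stokes} we define Stokes structures and study their radial decompositions. In Section~\ref{sec:lefschetz} we relate them to residual categories. Section~\ref{sec:tensor} treats tensor products and contains the proofs of the results stated above, followed by examples.

\section{Stokes structures}\label{sec:stokes}

\subsection{Preliminaries}

All categories are idempotent complete $\bC$-linear triangulated categories with a dg enhancement, and all functors lift to enhancements. Throughout, $\cT$ is smooth and proper, with Serre functor $\bS$. Components of semiorthogonal decompositions are allowed to be zero.

We use the following standard facts, see \cite{BK,Or}. Every component of a semiorthogonal decomposition of $\cT$ is admissible, smooth and proper. A semiorthogonal sequence of admissible subcategories generates an admissible subcategory. For admissible $\cB\subset\cT$ one has
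\begin{equation}\label{eq:serre}
{}^\perp\cB=\bS^{-1}(\cB^\perp),
\end{equation}
and the mutation functors $\mL_\cB\colon{}^\perp\cB\to\cB^\perp$ and $\mR_\cB\colon\cB^\perp\to{}^\perp\cB$ are mutually inverse equivalences. Moreover, $\mL_{\langle\cB_1,\cB_2\rangle}\cong\mL_{\cB_1}\circ\mL_{\cB_2}$. Two semiorthogonal pairs $(\cA,\cB)$ and $(\cB,\cA')$ generate the same subcategory if and only if $\cA=\mL_\cB(\cA')$.

The \textsf{reversal} of a semiorthogonal sequence $(\cA_1,\dots,\cA_r)$ of admissible subcategories is the unique semiorthogonal sequence $(\cA'_r,\dots,\cA'_1)$ such that
\[
\langle\cA'_r,\dots,\cA'_i\rangle=\langle\cA_i,\dots,\cA_r\rangle\qquad\text{for all } i .
\]
Explicitly, $\cA'_i=\mR_{\langle\cA_{i+1},\dots,\cA_r\rangle}(\cA_i)$. Each of the two sequences is determined by this chain of subcategories. Hence reversing the components in a fixed range of consecutive positions is a bijection on the set of semiorthogonal decompositions of $\cT$ of a given length.

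\subsection{The definition}

Let $I$ be a nonempty finite set and let $u\colon I\to\bC$, $i\mapsto u_i$, be a map, not necessarily injective. For $\theta\in\bR$ put
\[
h_\theta(z)=\operatorname{Im}(e^{-\ii\theta}z).
\]
We call $\theta$ a \textsf{wall} if $h_\theta(u_i)=h_\theta(u_j)$ for some $u_i\ne u_j$. We call $\theta$ \textsf{generic} if it is not a wall and $h_\theta(u_i)\neq0$ whenever $u_i\ne0$. The non-generic values form a discrete set invariant under translation by $\pi$. For any $\theta$ we write $\theta_\pm=\theta\pm\varepsilon$ with $\varepsilon>0$ sufficiently small.

We say that $j$ is \textsf{ahead of $i$ in direction $\theta$} if $u_j\in u_i+\bR_{>0}\,e^{\ii\theta}$. In this case
\begin{equation}\label{eq:ahead}
h_{\theta_-}(u_i)<h_{\theta_-}(u_j)\qquad\text{and}\qquad h_{\theta_+}(u_i)>h_{\theta_+}(u_j).
\end{equation}

\begin{definition}\label{def:stokes}
A \textsf{Stokes structure} on $\cT$ with \textsf{exponents} $u$ is a family of admissible subcategories $\cT_i(\theta)\subset\cT$, $i\in I$, defined and locally constant for $\theta$ outside the walls, with the following properties.
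\begin{enumerate}
\item[(S1)] For each such $\theta$ the subcategories $\cT_i(\theta)$ generate $\cT$, and
\[
\RHom(\cT_j(\theta),\cT_i(\theta))=0\qquad\text{if $i\ne j$ and $h_\theta(u_i)\le h_\theta(u_j)$.}
\]
\item[(S2)] For every $\theta\in\bR$ and $i\in I$, the subcategory generated by $\cT_i(\theta_\pm)$ and all $\cT_j(\theta_\pm)$ with $j$ ahead of $i$ in direction $\theta$ does not depend on the sign.
\end{enumerate}
\end{definition}

By (S1), the components ordered by $h_\theta(u_i)$ form a semiorthogonal decomposition, in which components with equal exponents are completely orthogonal.

By (S2), the components $\cT_j(\theta_\pm)$ with $j$ ahead of $i$ generate a subcategory that is independent of the sign. By \eqref{eq:ahead}, the right mutation through this subcategory takes $\cT_i(\theta_-)$ to $\cT_i(\theta_+)$. In particular, up to equivalence the category $\cT_i(\theta)$ does not depend on $\theta$.

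\begin{lemma}\label{lem:existence}
Assume that $u$ is injective and $\theta_0$ is not a wall. Every semiorthogonal decomposition of $\cT$, indexed by $I$ in the order of $h_{\theta_0}(u_i)$, is the value at $\theta_0$ of a unique Stokes structure.
\end{lemma}

\begin{proof}
Let $\theta$ be a wall, and divide $I$ into groups according to the value of $h_\theta(u_i)$. Both at $\theta_-$ and at $\theta_+$ each group occupies consecutive positions, and the groups come in the same order. By \eqref{eq:ahead}, the order inside each group is inverted. Condition (S2) says exactly that inside each group the components at $\theta_+$ form the reversal of the components at $\theta_-$. Since reversal is a bijection, the decomposition extends uniquely across each wall, in either direction.
\end{proof}

\subsection{The radial decomposition}

Given a Stokes structure, we define its \textsf{central} and \textsf{radial} subcategories by
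\[
\cC(\theta)=\bigoplus_{u_i=0}\cT_i(\theta),
\qquad
\cP(\varphi)=\big\langle\,\cT_j(\varphi_\pm)\ \big|\ u_j\in\bR_{>0}\,e^{\ii\varphi}\,\big\rangle .
\]
By (S2), the category $\cP(\varphi)$ is independent of the sign. It vanishes outside a discrete set of values of $\varphi$. We write $\cP(\alpha,\beta)$ for the sequence of the categories $\cP(\varphi)$ with $\alpha<\varphi<\beta$, in the order of increasing $\varphi$.

If $u_i=0$, then (S1), (S2) and \eqref{eq:ahead} give, for every $\varphi$, an equality of subcategories generated by semiorthogonal pairs
\begin{equation}\label{eq:central}
\langle\cT_i(\varphi_-),\cP(\varphi)\rangle=\langle\cP(\varphi),\cT_i(\varphi_+)\rangle .
\end{equation}

\begin{prop}\label{prop:radial}
Let $\theta$ be generic.

\textup{(i)} There is a semiorthogonal decomposition
\begin{equation}\label{eq:radial}
\cT=\langle\,\cC(\theta),\ \cP(\theta,\theta+2\pi)\,\rangle .
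\end{equation}

\textup{(ii)} If $u_i=0$ and $\theta'\in[\theta,\theta+2\pi]$ is generic, then $\cT_i(\theta')\subset{}^\perp\langle\cP(\theta,\theta')\rangle$, and its left mutation through $\langle\cP(\theta,\theta')\rangle$ is $\cT_i(\theta)$.

\textup{(iii)} For every $\varphi$ one has $\cP(\varphi+2\pi)=\bS^{-1}\cP(\varphi)$.

\textup{(iv)} Assume that $u$ is injective, that $0$ is an exponent, and that each open ray from $0$ contains at most one exponent. Then every semiorthogonal decomposition of $\cT$ of length $|I|$ is the decomposition \eqref{eq:radial} of a unique Stokes structure with exponents $u$.
\end{prop}

\begin{proof}
Put $\theta_0=\theta+\pi$; this value is generic as well. We look at the exponents from the point $-te^{\ii\theta_0}$ and let $t$ decrease from $+\infty$ to $0$. For $t>0$ write
\[
u_i+te^{\ii\theta_0}=r_i(t)\,e^{\ii\varphi_i(t)},
\qquad r_i(t)>0,\qquad \theta<\varphi_i(t)<\theta+2\pi .
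\]
This is possible because no nonzero exponent lies on the line $\bR e^{\ii\theta_0}$. If $u_i=0$, then $\varphi_i(t)=\theta_0$ for all $t$. If $u_i\neq0$, then $\varphi_i(t)\ne\theta_0$, and
\begin{equation}\label{eq:derivative}
\frac{d\varphi_i}{dt}=\frac{\sin(\theta_0-\varphi_i)}{r_i}\ne0 .
\end{equation}
Call $t$ \emph{regular} if no $\varphi_i(t)$ is a wall. By \eqref{eq:derivative}, all but finitely many $t$ are regular. For regular $t$, the equality $\varphi_i(t)=\varphi_j(t)$ implies $u_i=u_j$.

We claim that for regular $t$ the subcategories $\cT_i(\varphi_i(t))$, ordered by $\varphi_i(t)$, form a semiorthogonal decomposition of $\cT$. For large $t$ we have
\[
\varphi_i(t)=\theta_0+h_{\theta_0}(u_i)/t+O(t^{-2}),
\]
so the claim is condition (S1) at $\theta_0$.

Now let $t$ pass through a non-regular value $t_0$, and divide $I$ into groups according to the value of $\varphi_i(t_0)$. For $t$ close to $t_0$ each group occupies consecutive positions, and the order of the groups is constant. The group with the value $\theta_0$ consists of the indices with $u_i=0$, and its components do not change. Consider a group with a value $\varphi\ne\theta_0$. It consists of all indices whose exponents lie on one open ray of direction $\varphi$. Thus, together with an index $i$, it contains all indices ahead of $i$ in this direction. For $i$ in the group, \eqref{eq:derivative} gives
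\[
\varphi_i(t)-\varphi=(t-t_0)\,\frac{\sin(\theta_0-\varphi)}{r_i(t_0)}+O\big((t-t_0)^2\big).
\]
On one side of $t_0$ all these differences are negative. There the group contributes the components $\cT_i(\varphi_-)$, in the order of increasing $r_i(t_0)$. On the other side all the differences are positive, and the group contributes the components $\cT_i(\varphi_+)$, in the order of decreasing $r_i(t_0)$. Both sequences are semiorthogonal by (S1) and \eqref{eq:ahead}, and they generate the same subcategory by (S2). This proves the claim.

As $t\to0$, the angle $\varphi_i(t)$ tends monotonically to the argument of $u_i$ in $(\theta,\theta+2\pi)$, provided that $u_i\ne0$. Collecting the components with the same limit, we obtain the case $\theta'=\theta_0$ of the decomposition
\begin{equation}\label{eq:middle}
\cT=\langle\,\cP(\theta,\theta'),\ \cC(\theta'),\ \cP(\theta',\theta+2\pi)\,\rangle .
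\end{equation}
By \eqref{eq:central}, we can move the central subcategory past its neighbours one at a time. Therefore \eqref{eq:middle} holds for every generic $\theta'\in[\theta,\theta+2\pi]$, and the case $\theta'=\theta$ is (i). Equality \eqref{eq:central} also shows that $\cT_i(\varphi_-)=\mL_{\cP(\varphi)}(\cT_i(\varphi_+))$ when $u_i=0$. Composing these mutations gives (ii).

To prove (iii), put $\cB=\langle\cC(\varphi_+),\cP(\varphi,\varphi+2\pi)\rangle$. Part (i) at $\varphi_-$, together with \eqref{eq:central}, gives $\cT=\langle\cP(\varphi),\cB\rangle$. Part (i) at $\varphi_+$ gives $\cT=\langle\cB,\cP(\varphi+2\pi)\rangle$. Now apply \eqref{eq:serre}.

Finally, under the assumptions of (iv), the proof of (i) passes from the decomposition at $\theta_0$ to \eqref{eq:radial} by a sequence of reversals and inverse reversals, in positions that depend only on $u$ and $\theta$. This is a bijection, so (iv) follows from Lemma~\ref{lem:existence}.
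\end{proof}

\section{Stokes structures and residual categories}\label{sec:lefschetz}

Following \cite[Definition~2.1]{KS}, a \textsf{polarization of index $m\ge1$} of $\cT$ is an autoequivalence $\tau$ such that $\tau^m$ is isomorphic to $\bS^{-1}$ up to a shift. Primitive subcategories and their residual categories are defined as in Definition~\ref{def:residual}, with $\tau$ in place of the twist. By \cite[Theorem~2.8]{KS}, the residual category $\cR$ of a primitive subcategory $\fa$ carries the \textsf{induced polarization} $\tau_\cR=\mL_\fa\circ\tau$, again of index $m$.

In this section we fix a polarization $\tau$ of index $m$ and put $\zeta=e^{2\pi\ii/m}$.

\begin{definition}\label{def:equivariant}
A Stokes structure is \textsf{$\tau$-equivariant} if $I$ is equipped with an action of $\bZ/m$, whose generator we write as $i\mapsto i'$, such that
\[
u_{i'}=\zeta u_i
\qquad\text{and}\qquad
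\tau(\cT_i(\theta))=\cT_{i'}(\theta+2\pi/m).
\]
\end{definition}

Note that an index with nontrivial stabilizer necessarily has $u_i=0$.

\begin{thm}\label{thm:dictionary}
\textup{(i)} Given a $\tau$-equivariant Stokes structure and a generic $\theta$, the subcategory
\[
\fb=\langle\cP(\theta,\theta+2\pi/m)\rangle
\]
is primitive. Its residual category is the completely orthogonal sum $\cC(\theta)$, and the induced polarization takes the summand $\cT_i(\theta)$ to $\cT_{i'}(\theta)$.

\textup{(ii)} Conversely, let $\fa=\langle\fa_1,\dots,\fa_N\rangle$ be a primitive subcategory with residual category $\cR$. Then there is a $\tau$-equivariant Stokes structure with index set
\[
I=\{0\}\sqcup\big(\{1,\dots,N\}\times\bZ/m\big),\qquad 0'=0,\qquad (a,j)'=(a,j+1),
\]
for which the construction in \textup{(i)}, with $\theta=0$, returns $\fa$ and $\cR$. Its components satisfy $\cT_0(\theta)\simeq\cR$ and $\cT_{(a,j)}(\theta)\simeq\fa_a$.
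\end{thm}

\begin{proof}
(i) The set of exponents is invariant under multiplication by $\zeta$, so all the values $\theta+2\pi l/m$ are generic. Equivariance gives $\tau(\cP(\varphi))=\cP(\varphi+2\pi/m)$. Hence \eqref{eq:radial} takes the form
\[
\cT=\langle\cC(\theta),\fb,\tau(\fb),\dots,\tau^{m-1}(\fb)\rangle .
\]
If $u_i=0$, then by Proposition~\ref{prop:radial}(ii)
\[
\mL_\fb\big(\tau(\cT_i(\theta))\big)=\mL_\fb\big(\cT_{i'}(\theta+2\pi/m)\big)=\cT_{i'}(\theta).
\]

(ii) Choose $0<\alpha_1<\dots<\alpha_N<2\pi/m$, and set $u_0=0$ and $u_{(a,j)}=\zeta^je^{\ii\alpha_a}$. After adding a small constant to all $\alpha_a$, we may assume that $\theta=0$ is generic. By Proposition~\ref{prop:radial}(iv), there is a unique Stokes structure with these exponents such that
\begin{equation}\label{eq:prescribed}
\cC(0)=\cR,\qquad \cP(\alpha_a+2\pi j/m)=\tau^j(\fa_a)\quad\text{for } 0\le j\le m-1 .
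\end{equation}
By Proposition~\ref{prop:radial}(iii) we have $\cP(\alpha_a+2\pi)=\bS^{-1}(\fa_a)=\tau^m(\fa_a)$. So the second equality in \eqref{eq:prescribed} also holds for $j=m$.

The subcategories $\tau^{-1}(\cT_{i'}(\theta+2\pi/m))$ form another Stokes structure with the same exponents. Its radial subcategories are $\tau^{-1}(\cP(\varphi+2\pi/m))$. By the previous paragraph, they coincide with $\cP(\varphi)$ for $0<\varphi<2\pi$. The central subcategories at $\theta=0$ then coincide as well, because they are the orthogonals to the radial ones. By uniqueness, the two Stokes structures are equal, and this is equivariance. The last assertion follows from \eqref{eq:prescribed}, since the components are independent of $\theta$ up to equivalence.
\end{proof}

A free orbit of indices may also have zero exponent. Such orbits can be transferred to the primitive subcategory, by the argument of \cite[Proposition~2.10]{KS}.

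\begin{lemma}\label{lem:free}
In the situation of Theorem~\textup{\ref{thm:dictionary}(i)}, let $J\subset u^{-1}(0)$ be a subset whose $m$ translates are pairwise disjoint. Then the subcategory
\[
\fb_J=\Big\langle\,\bigoplus_{i\in J}\cT_i(\theta),\ \fb\,\Big\rangle
\]
is primitive. Its residual category is the completely orthogonal sum of the $\cT_i(\theta)$ over those $i\in u^{-1}(0)$ that lie in no translate of $J$.
\end{lemma}

\begin{proof}
Denote the latter sum by $\cR'$, and let $\cC_l$ be the sum of the $\cT_i(\theta)$ over the $l$-th translate of $J$. Then
\[
\cT=\langle\cR',\cC_0,\dots,\cC_{m-1},\fb,\tau(\fb),\dots,\tau^{m-1}(\fb)\rangle .
\]
By equivariance and Proposition~\ref{prop:radial}(ii), the right mutation of $\cC_l$ through the subcategory $\langle\fb,\dots,\tau^{l-1}(\fb)\rangle$ is $\tau^l(\cC_0)$. Performing these mutations for $l=m-1,\dots,1$, we get
\[
\cT=\langle\cR',\ \cC_0,\fb,\ \tau(\cC_0),\tau(\fb),\ \dots,\ \tau^{m-1}(\cC_0),\tau^{m-1}(\fb)\rangle .\qedhere
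\]
\end{proof}

\section{Tensor products and symmetric powers}\label{sec:tensor}

\subsection{Tensor products of Stokes structures}

The tensor product of smooth and proper categories is smooth and proper, and its Serre functor is the tensor product of the Serre functors. It is generated, up to direct summands, by exterior products of objects, and $\RHom$ between exterior products is given by the K\"unneth formula. A tensor product of admissible subcategories is admissible. For smooth projective varieties, $\Db(X_1)\otimes\Db(X_2)=\Db(X_1\times X_2)$.

\begin{prop}\label{prop:tensor}
For $1\le l\le k$, let $\cT^{l}$ be a category with a Stokes structure with exponents $u^{l}\colon I^{l}\to\bC$. For $w=(w_1,\dots,w_k)\in I^1\times\dots\times I^k$ put
\[
u_w=u^1_{w_1}+\dots+u^k_{w_k},
\qquad
\cT_w(\theta)=\cT^1_{w_1}(\theta)\otimes\dots\otimes\cT^k_{w_k}(\theta).
\]
This is a Stokes structure on $\cT^1\otimes\dots\otimes\cT^k$. In particular, $\cT_v(\theta)$ and $\cT_w(\theta)$ are completely orthogonal whenever $v\ne w$ and $u_v=u_w$.
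\end{prop}

\begin{proof}
A difference of exponents of one factor is also a difference of exponents of the product. So every wall of a factor is a wall of the product, and the subcategories $\cT_w(\theta)$ are defined and locally constant outside the walls. They are admissible.

Let $v\ne w$ and $h_\theta(u_v)\le h_\theta(u_w)$. Since $h_\theta$ is additive, among the positions $l$ with $v_l\ne w_l$ there is one with $h_\theta(u^l_{v_l})\le h_\theta(u^l_{w_l})$. Condition (S1) for this factor and the K\"unneth formula give $\RHom(\cT_w(\theta),\cT_v(\theta))=0$. Thus the subcategories $\cT_w(\theta)$ generate an admissible subcategory. It contains all exterior products, so it is the whole category. This proves (S1).

Now let $\theta$ be arbitrary. By (S2) for the factors, $\cT_w(\theta_+)$ is contained in the subcategory generated by those $\cT_v(\theta_-)$ for which each $v_l$ is either equal to $w_l$ or ahead of it in direction $\theta$. Any such $v$ is either equal to $w$ or ahead of $w$ in direction $\theta$. Applying this to $w$ and to all indices ahead of $w$, we get one of the inclusions required in (S2). The other is obtained by exchanging the signs.
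\end{proof}

\subsection{Cyclic tensor powers}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:necklace}}]
The functor $\rho^m$ is $(\bS^{-1})^{\otimes m}$, so $\rho$ is a polarization of index $m$. Apply Theorem~\ref{thm:dictionary}(ii) to the polarization $\bS^{-1}$ of $\cT$, which has index $1$, and to the primitive subcategory $\fa=\cT=\langle\cA_1,\dots,\cA_N\rangle$. We get a Stokes structure on $\cT$ with exponents $u_0=0,u_1,\dots,u_N$, such that
\[
\cT_0(\theta)=0,\qquad \cT_a(\theta)\simeq\cA_a\ \ (a\ge1),\qquad \bS^{-1}(\cT_a(\theta))=\cT_a(\theta+2\pi).
\]
For each $l$, the subcategories $\cT_a(\theta-2\pi l/m)$ form a Stokes structure with exponents $\zeta^lu_a$, where $\zeta=e^{2\pi\ii/m}$. By Proposition~\ref{prop:tensor}, the formulas
\[
u_w=\sum_{l=0}^{m-1}\zeta^lu_{w_l},
\qquad
\cT_w(\theta)=\bigotimes_{l=0}^{m-1}\cT_{w_l}(\theta-2\pi l/m)
\]
define a Stokes structure on $\cT^{\otimes m}$, indexed by the words $w\in\{0,\dots,N\}^m$.

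Put $w'=(w_{m-1},w_0,\dots,w_{m-2})$. Then $u_{w'}=\zeta u_w$. Moreover, by \eqref{eq:rho},
\[
\rho(\cT_w(\theta))
=\cT_{w_{m-1}}(\theta+2\pi/m)\otimes\bigotimes_{l=1}^{m-1}\cT_{w_{l-1}}\big(\theta-2\pi(l-1)/m\big)
=\cT_{w'}(\theta+2\pi/m).
\]
So the structure is $\rho$-equivariant. Apply Lemma~\ref{lem:free} to a set $J$ of representatives of the free orbits in $u^{-1}(0)$. Every periodic word has zero exponent, so the indices that remain are exactly the periodic words. Those containing the letter $0$ contribute the zero category, and the others contribute $\cA_{w_0}\otimes\dots\otimes\cA_{w_{m-1}}$. If $m$ is prime, the periodic words are the constant ones.
\end{proof}

\subsection{Symmetric powers}

Let a finite group $G$ act on a smooth projective variety $Y$. For a $G$-invariant admissible subcategory $\cA\subset\Db(Y)$, the equivariant category $\cA^G$ is the subcategory of $\Db([Y/G])$ formed by the objects whose pullback to $Y$ lies in $\cA$. We use the following theorem of Elagin \cite{El}: if all components of a decomposition $\Db(Y)=\langle\cA_1,\dots,\cA_r\rangle$ are $G$-invariant, then
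\begin{equation}\label{eq:elagin}
\Db([Y/G])=\langle\cA_1^G,\dots,\cA_r^G\rangle .
\end{equation}
Completely orthogonal components stay completely orthogonal, because $\RHom$ on $[Y/G]$ is the invariant part of $\RHom$ on $Y$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:sym}}]
Take the Stokes structure on $\Db(X)$ provided by Theorem~\ref{thm:dictionary}(ii), with index set $I$. By Proposition~\ref{prop:tensor}, its $k$-th tensor power is a Stokes structure on $\Db(X^k)$, indexed by the words $w\in I^k$. It is equivariant for the twist by $\cO(1)^{\boxtimes k}$, with $\bZ/m$ acting on all letters at once. The group $\fS_k$ permutes the components $\cT_w(\theta)$ by permuting the letters of $w$.

Define the type of a word $w$ by letting $\nu(a,j)$ be the number of occurrences of the letter $(a,j)$. This identifies the $\fS_k$-orbits of words with types, compatibly with the actions of $\bZ/m$. The exponent of a word depends only on its type:
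\[
u_w=u_\nu:=\sum_{a,j}\nu(a,j)\,\zeta^je^{\ii\alpha_a}.
\]
The generator of $\bZ/m$ multiplies $u_\nu$ by $\zeta$. Hence $u_\nu=0$ for every short type $\nu$.

Choose one type in each free orbit of types with $u_\nu=0$, and let $J$ be the set of all words of the chosen types. Then $J$ is $\fS_k$-invariant, and its $m$ translates are pairwise disjoint. Fix a generic $\theta$. Lemma~\ref{lem:free} gives a decomposition
\begin{equation}\label{eq:upstairs}
\Db(X^k)=\Big\langle\bigoplus_{\nu\ \mathrm{short}}\cT_\nu(\theta),\ \fb_J,\ \fb_J(1),\ \dots,\ \fb_J(m-1)\Big\rangle,
\end{equation}
where $\cT_\nu(\theta)$ denotes the completely orthogonal sum of the $\cT_w(\theta)$ over all words of type $\nu$.

The subcategory $\fb_J$ has a semiorthogonal decomposition with components of two kinds. The first are the $\cT_\nu(\theta)$ for the chosen types. The second are the $\cT_\nu(\varphi_-)$ with $u_\nu\in\bR_{>0}\,e^{\ii\varphi}$ and $\theta<\varphi<\theta+2\pi/m$. Altogether, exactly one type occurs from each free orbit. All these components are $\fS_k$-invariant. Applying \eqref{eq:elagin} to \eqref{eq:upstairs} and to this refinement of it, we see that $\fb=\fb_J^{\fS_k}$ is primitive, that it has one component for each free orbit of types, and that its residual category is the completely orthogonal sum of the $\cT_\nu(\theta)^{\fS_k}$ over the short types.

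It remains to identify $\cT_\nu(\psi)^{\fS_k}$ for any $\psi$ that is not a wall. The group $\fS_k$ permutes the completely orthogonal summands of $\cT_\nu(\psi)$ transitively. The stabilizer of a summand $\cT_w(\psi)$ is
\[
G=\fS_{k-|\nu|}\times\prod_{a,j}\fS_{\nu(a,j)} .
\]
So induction gives an equivalence $\cT_w(\psi)^G\simeq\cT_\nu(\psi)^{\fS_k}$. Each factor of $G$ permutes the tensor factors of $\cT_w(\psi)$ labelled by one letter. These tensor factors are equivalent to $\cR$ for the letter $0$, and to $\fa_a$ for the letter $(a,j)$. Hence $\cT_w(\psi)^G\simeq\cS_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:sym}}]
(i) Let each $\fa_a$ be generated by one exceptional object, and let $\cR$ be generated by $r$ completely orthogonal exceptional objects. Then $\Sym^j\fa_a$ is the derived category of representations of $\fS_j$. Likewise, $\Sym^j\cR$ is the sum of the derived categories of representations of $\fS_{j_1}\times\dots\times\fS_{j_r}$ over all $j_1+\dots+j_r=j$. Therefore every $\cS_\nu$ is generated by a completely orthogonal exceptional collection, and Theorem~\ref{thm:sym} applies.

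(ii) If $\cR=0$, then $\cS_\nu=0$ unless $|\nu|=k$. The order of the stabilizer of $\nu$ divides both $m$ and $|\nu|$. So for $\gcd(k,m)=1$ no short type contributes.
\end{proof}

\subsection{Hilbert schemes}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:hilb}}]
For a smooth projective surface $X$ there is an equivalence $\Db(\Hilb^kX)\simeq\Db(\Sym^kX)$, which is linear over the coarse moduli space of $\Sym^kX$, see \cite{BKR,Ha}. The bundle $\cO(1)$ descends to this coarse space. Its pullback to $\Hilb^kX$ is an $m$-th root of the anticanonical bundle, and the equivalence intertwines the two twists. Since
\[
\Db(\bP^2)=\langle\cO;\ \cO(1);\ \cO(2)\rangle,
\qquad
\Db(\bP^1\times\bP^1)=\langle\cO,\cO(1,0);\ \cO(1,1),\cO(2,1)\rangle
\]
are rectangular, the first two assertions follow from Corollary~\ref{cor:sym} and its proof.

Now let $X=\bP^2$ and $k=3j$. The only short type that contributes is $\nu=(j,j,j)$. Fix a word $w$ of this type, and let $G=\fS_j^3$ be its stabilizer. The category $\cT_w(\theta)$ is generated by an exterior product $E_w$ of exceptional objects, with its natural $G$-equivariant structure. The residual category $\cR^{(k)}$ of Theorem~\ref{thm:sym} is generated by the completely orthogonal objects
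\[
F(V_0,V_1,V_2)=\Ind_G^{\fS_k}\big(E_w\otimes(V_0\boxtimes V_1\boxtimes V_2)\big),
\]
where the $V_l$ are irreducible representations of $\fS_j$.

We compute the induced polarization. Let $\fb_J\subset\Db(X^k)$ be as in \eqref{eq:upstairs}, and let $\tau$ be the twist by $\cO(1)$. For each subgroup $H\subset\fS_k$ consider the functor $\mL_{\fb_J^H}\circ\tau$ on $\Db([X^k/H])$. A mutation triangle is characterized by the membership of its terms in $\fb_J$ and $\fb_J^\perp$, and both subcategories are $\fS_k$-invariant. So these functors commute with restriction, induction, and tensoring by representations.

A type of total size $k$ has zero exponent only if it equals $\nu$. Hence the words in $J$ have zero components, and Theorem~\ref{thm:dictionary}(i) applies to $\fb_J$. It shows that the functor for $H=G$ takes $E_w$ to $E_{w'}$, up to a shift and a character of $G$. A permutation taking $w'$ back to $w$ permutes the three factors of $G$ cyclically. It follows that, up to shifts, the induced polarization of $\cR^{(k)}$ acts by
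\[
F(V_0,V_1,V_2)\longmapsto F(V_2\otimes\chi_2,\ V_0\otimes\chi_0,\ V_1\otimes\chi_1)
\]
for some characters $\chi_0,\chi_1,\chi_2$ of $\fS_j$.

Since $\dim X$ is even, $\tau$ is a polarization of $\Db(\Sym^kX)$ of index $3$. So the cube of the induced polarization is a shift of the inverse Serre functor of $\cR^{(k)}$, and this Serre functor fixes all the generators. Therefore $\chi_0\chi_1\chi_2=1$. A generator fixed up to shift is then determined by $V_0$, and every $V_0$ occurs. Thus $p(j)$ generators are fixed, and the others form free orbits. We transfer the free orbits to the primitive subcategory by \cite[Proposition~2.10]{KS}, as in Lemma~\ref{lem:free}.
\end{proof}

\begin{rmk}\label{rmk:gottsche}
The number $p(j)$ is the one suggested by mirror symmetry. The number of critical points fixed by $\bZ/3$ should be the trace $\sum_i b_{2i}\zeta^i$ of its generator on cohomology. By G\"ottsche's formula \cite{Go}, the generating series of these traces for the varieties $\Hilb^k(\bP^2)$ is
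\[
\prod_{l\ge1}\frac1{(1-\zeta^{l-1}t^l)(1-\zeta^lt^l)(1-\zeta^{l+1}t^l)}=\prod_{l\ge1}\frac1{1-t^{3l}}=\sum_{j\ge0}p(j)\,t^{3j}.
\]
\end{rmk}

\subsection{Examples}

\begin{example}
If $k$ is smaller than every prime factor of $m$, the only short type is $\nu=0$, and the residual category of $\Sym^kX$ is just $\Sym^k\cR$. For $X=\IG(2,2n)$, where $m=2n-1$, this gives symmetric powers of the derived category of the quiver $A_{n-1}$.

For a cubic fourfold with K3 category $\cR$, and arbitrary $k$, the residual category is
\[
\bigoplus_{0\le j\le k/3}\big(\Sym^{k-3j}\cR\big)^{\oplus p(j)^3}.
\]
\end{example}

\begin{example}
By Corollary~\ref{cor:sym}(ii) and \cite{Fo}, the stack $\Sym^k\G(r,n)$ has a rectangular Lefschetz decomposition of length $n$ whenever $\gcd(kr,n)=1$. Its canonical bundle is $\cO(-n)$, because $r(n-r)$ is even unless $n$ is even; so assume that $n$ is odd. By Kuznetsov's theorem \cite[Theorem~3.5]{Ku}, on a smooth divisor in $|\cO(1)|$ the orthogonal to the restrictions of $n-1$ consecutive blocks is a Calabi--Yau category of dimension $kr(n-r)+1-2n$. For $\Sym^2\G(2,5)$ this dimension is $3$.
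\end{example}

\begin{example}
The residual categories of Theorem~\ref{thm:necklace}, for prime $m$, also occur for twists by line bundles. Let $Y$ be any smooth projective variety with a decomposition $\Db(Y)=\langle\cA_1,\dots,\cA_N\rangle$. Let $X$ be the variety of lines in the fibers of $\cO_Y^{\oplus(m-1)}\oplus\omega_Y$. Then $\omega_X\cong\cO(-m)$, and the projective bundle formula is a rectangular Lefschetz decomposition with $\fa\simeq\Db(Y)$. By Theorem~\ref{thm:sym}, the stack $\Sym^mX$ has the residual category $\cA_1^{\otimes m}\oplus\dots\oplus\cA_N^{\otimes m}$.

For instance, let $Y$ be the blowup of $\bP^2$ at ten general points. It has a full exceptional collection of length $13$. By a theorem of Krah \cite{Kr}, it also has an exceptional collection of length $13$ with nonzero orthogonal $\cA$. So one residual category of $\Sym^mX$ is generated by $13$ completely orthogonal exceptional objects, while another has the additional orthogonal summand $\cA^{\otimes m}\ne0$. The Grothendieck group of this summand vanishes: the group $K_0(Y^m)$ is free of rank $13^m$, and $\cA^{\otimes m}$ is a component of the orthogonal to an exceptional collection of that length. Thus a phantom summand of a residual category, of the kind allowed for Grassmannians in \cite[Corollary~4.8]{KS}, cannot be excluded on formal grounds.
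\end{example}

\end{document}
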